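\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\U}{\mathcal{U}}
\newcommand{\At}{\mathit{At}}
\newcommand{\EAS}{\mathrm{EAS}}
\newcommand{\sm}{\setminus}
\newcommand{\vph}{\varphi}
\newcommand{\dn}{$^{\downarrow}$}
\newcommand{\pf}{\noindent Proof: }
\newcommand{\eop}{\hfill$\Box$\medskip}

\title{A Schaefer-Style Classification of the Complexity\\ of Equilibrium Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the existence of answer sets (equilibrium models) for theories built from a fixed finite set $\Gamma$ of \emph{arbitrary} propositional formulas by substituting atoms and truth constants for atoms. We prove that for every $\Gamma$ the problem is either $\Sigma_2^P$-complete or in $\Theta_2^P$, and we give a decidable criterion for the two cases. For all sets $\Gamma$ outside one explicitly described family, we also identify the polynomial, NP-complete and coNP-complete cases. There are no exceptions among the sets that contain the rule $a\leftarrow b$, nor among the classes defined by shapes of formulas, which generalize classes defined by arities of rules. For the exceptional sets the problem is in NP. We show that it can be polynomial and that it can be NP-complete, and we leave that boundary open. We also give conditions under which the constants can be dispensed with.
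\end{abstract}

\section{Introduction}

Deciding whether a propositional disjunctive program has an answer set (the \emph{EAS problem}) is $\Sigma_2^P$-complete \cite{eg}. The complexity is the same for arbitrary propositional theories under the semantics of equilibrium models \cite{pearce,ptw,ferraris}. Truszczy\'nski \cite{tru} proved that for each class of programs given by a set of allowed rule arities, the problem is in P, NP-complete or $\Sigma_2^P$-complete, and he proved a dichotomy for supported models. He asked whether there is a classification in terms of Boolean relations, in the manner of Schaefer \cite{schaefer}, and suggested equilibrium logic as its setting.

In this paper we address that question. We fix a finite set $\Gamma$ of formulas and consider theories made of their instances. The formulas may use nested implications, double negation, choices or aggregates of bounded size. Rules under the answer-set semantics and rules under the supported-model semantics are both special cases. We show that the complexity is governed by two collections of Boolean relations, one describing models and the other unfounded sets, and by a short list of closure conditions that connect them.

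Our main result is Theorem \ref{main}. It locates the boundary of $\Sigma_2^P$-completeness for every $\Gamma$. It also gives the finer classification for every $\Gamma$ that is not \emph{exceptional}, a notion defined in Section \ref{prelim}. The trichotomy for arities does not carry over unchanged: there are coNP-complete, DP-complete and $\Theta_2^P$-complete cases, and one equivalent to UNIQUE SAT. As in the version of Schaefer's theorem with constants, instances may use $\top$ and $\bot$. In Section \ref{noconst} we remove them for a wide range of sets $\Gamma$. Section \ref{exc} concerns the exceptional sets, for which our results are partial.

Classifications in Schaefer's framework are known for inference from minimal models \cite{kk,dhn}. There, a single collection of relations describes both the candidate models and the test for minimality. In equilibrium logic the relations used in the test depend on the candidate, and most of our work concerns that dependence. For answer sets, Alviano and Faber \cite{af} studied the boundary of the second level for generalized atoms added to ordinary rules, and Fichte et al.\ \cite{ftw} studied one of the NP-complete classes found in \cite{tru}. We borrow several standard techniques. They are the extraction of gadgets from failed closure conditions \cite{schaefer,cks}, the replacement of a constant by a global variable \cite{ch,kk}, the saturation encoding of \cite{eg}, and the census method for $\Theta_2^P$ \cite{hem}.

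\section{Preliminaries}\label{prelim}

Formulas are built from atoms, $\top$ and $\bot$ by means of $\wedge$, $\vee$ and $\to$, and $\neg\alpha$ stands for $\alpha\to\bot$. A \emph{theory} $P$ is a finite set of formulas with a finite set $\At(P)$ of atoms that includes all atoms occurring in them. We use the three-valued form of the logic of here-and-there. The values are $0<u<1$, with $\bot=0$ and $\top=1$. The connectives $\wedge$ and $\vee$ are minimum and maximum. The value of $\alpha\to\beta$ is $1$ if $\alpha\leq\beta$, and is the value of $\beta$ otherwise. A theory \emph{accepts} a valuation if all its formulas take the value $1$, and \emph{rejects} it otherwise. We often write valuations as words, such as $u10$.

For $U\subseteq Y\subseteq\At(P)$, let $(Y,U)$ be the valuation equal to $u$ on $U$, to $1$ on $Y\sm U$, and to $0$ elsewhere. If $P$ accepts $(Y,U)$, then it accepts $(Y,\emptyset)$, and the latter means that $Y$ is a classical model of $P$. For a model $Y$ we define
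\[
\U_P(Y)=\{U\subseteq Y \mid P\text{ accepts }(Y,U)\}.
\]
Following \cite{lrs}, we call the members of $\U_P(Y)$ the \emph{unfounded sets} of $Y$. We omit $P$ when it is clear. A model $Y$ is an \emph{answer set} if $\U(Y)=\{\emptyset\}$ \cite{pearce}, and $P$ is \emph{consistent} if it has an answer set. If $P$ is a disjunctive program, then $U\in\U(Y)$ says that $Y\sm U$ is a model of the reduct $P^Y$. Every set of valuations closed under $(Y,U)\mapsto(Y,\emptyset)$ is the set accepted by some formula \cite{cf}. Thus, we may specify a formula by its models and their unfounded sets.

Let $\Gamma$ be a finite set of formulas. An \emph{instance} of a formula is obtained by substituting atoms, $\top$ or $\bot$ for its atoms. A \emph{$\Gamma$-theory} is a theory that consists of instances of formulas in $\Gamma$. We write $\EAS(\Gamma)$ for the problem of deciding whether a $\Gamma$-theory is consistent. It is in $\Sigma_2^P$. Reductions are polynomial-time many-one. The class $\Theta_2^P$ consists of the problems solvable in polynomial time with $O(\log n)$ queries to an NP oracle or, equivalently, with nonadaptive queries \cite{hem,bh}.

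We identify Boolean relations with families of sets. A collection of relations is \emph{Schaefer} if all its members are closed under one and the same of the following operations: $\cap$, $\cup$, the majority of three sets, and the symmetric difference of three sets.

\begin{theorem}[Schaefer \cite{schaefer}; see also \cite{cks}]\label{sch}
If a finite collection of Boolean relations is Schaefer, then satisfiability of conjunctions of its relations, applied to variables and constants, is in $\mathrm{P}$. Otherwise, every Boolean relation is definable by an existentially quantified conjunction of that kind, and satisfiability is $\mathrm{NP}$-complete.
\end{theorem}

We say that $\Gamma$ is \emph{m-Schaefer} if the families of models of its formulas form a Schaefer collection. In that case, minimal and maximal models of a $\Gamma$-theory, with the values of some atoms prescribed, can be found in polynomial time. We say that $\Gamma$ is \emph{u-Schaefer} if the families $\U_\vph(Y)$, where $\vph\in\Gamma$ and $Y$ is a model of $\vph$, form a Schaefer collection. In that case, we can find in polynomial time a minimal nonempty unfounded set of a given model, or learn that there is none. Hence, $\EAS(\Gamma)$ is in NP for every u-Schaefer $\Gamma$.

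The table below lists our closure conditions. A theory satisfies a condition if it holds for all its models $Y,Z$ and all $U\in\U(Y)$. The set $\Gamma$ satisfies it if each of its formulas does. The last three columns are explained in Lemma \ref{gadget}.

\begin{center}\small
\begin{tabular}{lp{6.1cm}lp{2.4cm}l}
\hline
Name & Condition & Atoms & Accepted & Rejected\\ \hline
Pos & $Y\sm U$ is a model & $x$ & $u$ & $0$\\
Det & $Y\sm Z\in\U(Y)$ & $p,q$ & $10$, $01$ & $u0$\\
Cap & $Y\cap Z$ is a model & $p,q$ & $10$, $01$ & $00$\\
Cup & $Y\cup Z$ is a model & $p,q$ & $10$, $01$ & $11$\\
Up & if $Y\subseteq Z$, then $U\in\U(Z)$ & $x,q$ & $u0$, $11$ & $u1$\\
Keep & if $U\subseteq Z$, then $U\in\U(Z)$ & $x,p,q$ & $u10$, $101$ & $u01$\\
Out & $U\sm Z\in\U(Y)$ & $x,r,p,q$ & $uu10$, $1001$ & $1u10$\\
In & $U\cap Z\in\U(Z)$ & $x,r,p,q$ & $uu10$, $1001$ & $u001$\\
Drop & $Y\sm(U\sm Z)$ is a model & $x,r,p,q$ & $uu10$, $1001$ & $1010$\\
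Lift & if $Y\sm U\subseteq Z\subseteq Y$ and $U'\in\U(Z)$, then $U'\in\U(Y)$ & $r,z,w,x$ & $uuu1$, $01uu$ & $11uu$\\
Join & if $U'\in\U(Y)$, $S\subseteq U\sm U'$, $S'\subseteq U'\sm U$, and $Y\sm S$ and $Y\sm S'$ are models, then so is $Y\sm(S\cup S')$ & $r,x,s,y,w$ & $uu11u$, $11uuu$, $01111$, $11011$ & $01011$\\ \hline
\end{tabular}
\end{center}

A superscript $\downarrow$ restricts a condition to the case $Z\subseteq Y$. A subscript $0$ restricts Lift or Join to the case $U\cap U'=\emptyset$.

\begin{lemma}\label{gadget}
If $\Gamma$ satisfies one of these conditions, then so does every $\Gamma$-theory. Otherwise, there is a $\Gamma$-theory on the listed atoms, the \emph{gadget} of the condition, that accepts and rejects the listed valuations. For a $\downarrow$-condition the atom $q$ is deleted from the row, and for a $0$-condition the atom $w$ is deleted.
\end{lemma}
\pf An instance of $\vph$ accepts a valuation exactly when $\vph$ accepts the induced valuation of its own atoms. The conditions are stated with operations and inclusions that act atom by atom. Moreover, an atom with the value $1$ (respectively, $0$) in all premises has that value in the conclusion. This proves the first claim.

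For the second, we take a formula and sets that violate the condition. These sets divide the atoms into the cells of a Venn diagram. We substitute $\top$ for the atoms with the value $1$ in all premises, $\bot$ for those with the value $0$ in all premises, and a single atom for each remaining cell. We call this step \emph{collapsing}. For example, for Out, In and Drop, the atoms $x,r,p,q$ stand for $U\cap Z$, $U\sm Z$, $Y\sm(U\cup Z)$ and $Z\sm Y$. An empty cell gives an atom that does not occur in the instance. \eop

We call $\Gamma$ \emph{tame} if it satisfies all conditions in at least one of the following lists:
\begin{enumerate}
\item[T1.] Pos
\item[T2.] Det
\item[T3.] Cap and Up
\item[T4.] Keep and Drop
\item[T5.] Keep, and one of Out and In
\item[T6.] Cup, Keep\dn, and one of Out\dn\ and In\dn
\item[T7.] Cup, Keep\dn, Drop\dn, Lift and Join.
\end{enumerate}
We call $\Gamma$ \emph{exceptional} if it is not tame, it satisfies Cup, Keep\dn, Drop\dn, Lift$_0$ and Join$_0$, and all families $\U_\vph(Y)$, $\vph\in\Gamma$, are closed under $\cap$. An exceptional set is u-Schaefer. All these properties can be decided from the truth tables of the formulas in $\Gamma$.

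\section{The Case of Theories with Constants}\label{const}

We first prove upper bounds for tame sets. There are three arguments. The first one applies when the choice of a minimal model does not matter.

\begin{lemma}\label{up1}
Let $\Gamma$ satisfy one of T1--T4. Then $\EAS(\Gamma)$ is in $\Theta_2^P$. It is in $\mathrm{coNP}$ if $\Gamma$ is m-Schaefer. It is in $\mathrm{P}$ if $\Gamma$ is u-Schaefer and, in addition, is m-Schaefer or satisfies Det. Under T1, a $\Gamma$-theory is consistent if and only if it has a model.
\end{lemma}
\pf Let $Y$ be a minimal model of a $\Gamma$-theory $P$. Under Pos, $Y$ is an answer set, which proves the last claim. We show that in the other cases $Y$ is an answer set provided that $P$ has some answer set $Z$. Under T2, $Z\sm Y\in\U(Z)$ and so, $Z=Y$. Under T3, $Y\subseteq Z$ by Cap, and $\U(Y)\subseteq\U(Z)$ by Up. Under T4, suppose that $\emptyset\neq U\in\U(Y)$. By Keep, $U\not\subseteq Z$, and then Drop contradicts the minimality of $Y$.

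Thus, $P$ is consistent if and only if it has a model and no model of least cardinality has a nonempty unfounded set. Binary search and one more query decide that. If $\Gamma$ is m-Schaefer, we compute one minimal model and test it. The test is in coNP, and it is in P if $\Gamma$ is u-Schaefer.

Finally, let $\Gamma$ satisfy Det, and let all families $\U_\vph(Y)$ be closed under one of the four operations, say $f$. Let $f'$ be the dual operation: $\cap$ and $\cup$ are dual to each other, and the other two are self-dual. We relax $P$ by closing the family of models of each $\vph\in\Gamma$ under $f'$. For a model $Y$ of $\vph$, the family $\{X\mid Y\sm X\in\U_\vph(Y)\}$ is closed under $f'$ and, by Det, contains all models of $\vph$. Hence, if $Y$ is an answer set of $P$ and $X$ is a solution of the relaxation, then $Y\sm X\in\U_P(Y)$, that is, $Y\subseteq X$. It suffices to compute a minimal solution of the relaxation and test it. \eop

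The second argument repeatedly excludes atoms that cannot belong to an answer set.

\begin{lemma}\label{up2}
Let $\Gamma$ satisfy T5 or T6. Then $\EAS(\Gamma)$ is in $\Theta_2^P$. It is in $\mathrm{coNP}$ if $\Gamma$ is m-Schaefer, and in $\mathrm{P}$ if $\Gamma$ is also u-Schaefer.
\end{lemma}
\pf Given a model $Y$, we call a model $Z$ \emph{relevant} if we are in the case T5, or if $Z\subseteq Y$. In the case T6, we read Keep, In and Out below as their $\downarrow$-versions. We call a nonempty $U\in\U(Y)$ \emph{safe} if $\Gamma$ satisfies In, or if every relevant model contains $U$ or is disjoint from $U$. Every minimal nonempty unfounded set is safe, because Out holds whenever In does not. A safe set $U$ is disjoint from every relevant answer set $Z$, since $U\cap Z\in\U(Z)$ by In or by Keep.

Let $\Gamma$ be m-Schaefer, as is always the case under T6. We maintain a set $E$ that is disjoint from all answer sets, starting with $E=\emptyset$. In each round we compute a maximal model $Y$ disjoint from $E$, and reject if there is none. Under T6, $Y$ is the greatest such model. Thus, in both cases all answer sets are relevant. If $Y$ is an answer set, we accept. Otherwise, we add to $E$ a safe unfounded set of $Y$. Since $E$ grows, the number of rounds is linear. If $\Gamma$ is u-Schaefer, the procedure is polynomial. In any case, safety can be tested by polynomially many satisfiability tests. So, the safe sets of a rejecting run certify inconsistency.

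It remains to prove the $\Theta_2^P$ bound under T5. By binary search, we find the number of pairs $(a,b)$ such that some model contains $a$ but not $b$. An NP machine that knows this number can guess all such pairs with witnesses, and so it can recognize safe sets. A second binary search finds the number of atoms that belong to a safe set of some model. The answer sets are exactly the models that avoid these atoms, and one more query decides whether there is one. \eop

The third argument removes a few atoms from every unfounded set of the greatest model.

\begin{lemma}\label{up3}
Let $\Gamma$ satisfy T7. Then $\EAS(\Gamma)$ is in $\mathrm{coNP}$, and it is in $\mathrm{P}$ if $\Gamma$ is u-Schaefer.
\end{lemma}
\pf By Cup, we may assume that $P$ has a model, and compute its greatest model $Y$. We call $S\subseteq Y$ \emph{removable} if $Y\sm S$ is a model, and \emph{atomic} if it is a minimal nonempty removable set. The union $A$ of all atomic sets can be computed from the greatest models that omit one given atom. If $S$ is atomic and $U\in\U(Y)$, then $S\cap U$ is removable by Drop\dn. So, $U$ contains $S$ or is disjoint from $S$. We claim that $P$ is consistent if and only if every nonempty $U\in\U(Y)$ meets $A$. Both bounds follow from the claim.

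($\Rightarrow$) Let $Z$ be an answer set. By Keep\dn, $U\sm Z\neq\emptyset$. By Drop\dn, this set is removable and so, it contains an atomic set.

($\Leftarrow$) Let $S_1,\ldots,S_k$ be a minimal family of atomic sets such that each nonempty $U\in\U(Y)$ contains one of them. By minimality, for each $i$ there is $U_i\in\U(Y)$ that contains $S_i$ and is disjoint from all other $S_j$. Let $Y_I=Y\sm\bigcup_{i\in I}S_i$. By induction on $|I|$, each $Y_I$ is a model. Indeed, for distinct $i,j\in I$, the sets $U_i$ and $U_j$ are unfounded for $Y_{I\sm\{i,j\}}$ by Keep\dn, and Join applies. Similarly, if $i\notin I$, then $U_i\in\U(Y_I)$, and Lift gives $\U(Y_{I\cup\{i\}})\subseteq\U(Y_I)$. Thus, every unfounded set of $Y_{\{1,\ldots,k\}}$ belongs to $\U(Y)$ and contains no $S_i$. It must be empty. \eop

We now turn to lower bounds. If Pos fails, its gadget accepts exactly $u$ and $1$, so it is equivalent to $\neg\neg x$. To \emph{force} an atom means to add this gadget for it. Forced atoms are true in all models, and forcing puts no other restriction on unfounded sets.

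\begin{lemma}\label{D}
Let Pos fail, and let some family $\U_\vph(Y)$, $\vph\in\Gamma$, not be closed under $\cap$. Then there is a $\Gamma$-theory $D(a,b,c)$ with all atoms forced, for which $\{a,b\}$ and $\{b,c\}$ are unfounded and no singleton is. If $\Gamma$ is not u-Schaefer, we can also ensure that $\{a,c\}$ is not unfounded.
\end{lemma}
\pf A family that is not closed under $\cap$ is not closed under set difference either. Collapsing the two failures gives theories that accept $uu1$ and $1uu$, and reject $1u1$ and $u11$, respectively. We take their union, add the second one with $a$ and $c$ exchanged, and force all atoms. If $\Gamma$ is not u-Schaefer, some family is not closed under the symmetric difference of two sets. Collapsing gives one more theory, which accepts $uu1$ and $1uu$ and rejects $u1u$. \eop

\begin{lemma}\label{check}
Let Pos fail and let $\Gamma$ not be u-Schaefer. Given a CNF formula $\psi$, we can construct in polynomial time a $\Gamma$-theory $K_\psi$ with the following properties. Its atoms include the variables of $\psi$. Its only model is the set of all its atoms. The restrictions of its nonempty unfounded sets to the variables of $\psi$ are exactly the models of $\psi$. In particular, $\EAS(\Gamma)$ is $\mathrm{coNP}$-hard.
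\end{lemma}
\pf By Theorem \ref{sch}, we can express $\psi$, with auxiliary variables, as a conjunction of relations $\U_\vph(Y)$ applied to variables and constants. Let $g$ be a new atom. We turn each conjunct into an instance of $\vph$. Atoms outside $Y$ become $\bot$. An atom of $Y$ becomes the corresponding variable, or $\top$ if its argument is the constant false, or $g$ if it is the constant true. For each variable $z$ we add $D(z,g,z')$, with $z'$ new. We force all atoms.

By Lemma \ref{D}, an unfounded set that omits $g$ is empty. For sets that contain $g$, the theory $D(z,g,z')$ permits both choices for $z$, given a suitable choice for $z'$. The other formulas then express the conjunction. Thus, $K_\psi$ is consistent if and only if $\psi$ is unsatisfiable. \eop

The remaining lower bounds rest on one kind of gadget. A \emph{switch of width $m$} is a theory with forced atoms $x_1,\ldots,x_m$ and $y_1,\ldots,y_m$, the two \emph{sides} of its \emph{outputs}, such that:
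\begin{enumerate}
\item[S1.] For each side there is a model that \emph{supports} it. This means that every nonempty unfounded set of that model contains an output, but none from that side.
\item[S2.] Every model either has a nonempty unfounded set without outputs, or \emph{abandons} a side. This means that each output on that side is the only output in some unfounded set.
\end{enumerate}
We say that $\Gamma$ \emph{has switches} if a $\Gamma$-theory that is a switch of width $m$ can be constructed in time polynomial in $m$.

\begin{lemma}\label{swhard}
Let Pos fail and let $\Gamma$ have switches. Then $\EAS(\Gamma)$ is $\mathrm{NP}$-hard. If $\Gamma$ is not u-Schaefer, it is $\Sigma_2^P$-hard.
\end{lemma}
\pf Consider a CNF formula with nonempty, nontautological clauses $c_1,\ldots,c_m$, which we also use as atoms. For each variable $v$ we take a new copy $W_v$ of a switch of width $m$. We replace $x_j$ by $c_j$ if $v$ is a literal of $c_j$, and $y_j$ by $c_j$ if $\neg v$ is a literal of $c_j$. We replace all other outputs by $\top$.

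Given a satisfying assignment, we choose in each $W_v$ a model that supports the side of the true literal. An unfounded set of the union contains no $c_j$, and so it is empty by S1. Conversely, let an answer set be given. An unfounded set of $W_v$ without outputs would be unfounded for the whole theory. So, by S2, a side is abandoned in each $W_v$, and we make its literal false. Suppose this assignment falsifies $c_j$. Then every $W_v$ that contains $c_j$ has an unfounded set whose only output is $c_j$. The union of these sets is unfounded, a contradiction.

For the second claim, it is $\Sigma_2^P$-hard to decide, for a CNF formula $\psi(\bar x,\bar b)$, whether some value of $\bar x$ makes $\psi$ unsatisfiable. Let $\psi'=\psi\wedge\bigwedge_i(x_i\leftrightarrow\neg y_i)$. To $K_{\psi'}$ we add, for each $i$, a new switch of width 1 with outputs $x_i$ and $y_i$.

Let $\bar a$ be a value of $\bar x$ that makes $\psi$ unsatisfiable. We support $y_i$ if $a_i=1$, and $x_i$ otherwise. By S1, a nonempty unfounded set would meet the atoms of $K_{\psi'}$. It would then give a model of $\psi'$ with $\bar x=\bar a$, which is impossible. Conversely, given an answer set, we put $a_i=1$ if $x_i$ is abandoned. Otherwise $y_i$ is abandoned, and we put $a_i=0$. A model of $\psi'$ with $\bar x=\bar a$ would give a nonempty unfounded set of $K_{\psi'}$. In each switch it contains just one output, an abandoned one, so it extends to an unfounded set of the whole theory. Hence, there is no such model. \eop

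If Det fails, we write $B(p,q)$ for the union of its gadget and the same gadget with $p$ and $q$ exchanged. It accepts $10$ and $01$, and rejects $u0$ and $0u$. We write $H(x,r)$ for a theory that accepts exactly $11$, $10$ and $uu$. In $H$, the atom $x$ is always true. It cannot be unfounded if $r$ is false. If $r$ is true, the two atoms can only be unfounded together.

\begin{lemma}\label{sw}
If $\Gamma$ is neither tame nor exceptional, then it has switches. If $\Gamma$ is exceptional, then $H$ is a $\Gamma$-theory, up to equivalence.
\end{lemma}
\pf Since $\Gamma$ is not tame, Pos and Det fail. If Cap fails, we add its gadget to $B$, so that $00$ is not a model of $B$. If Cup fails, we exclude $11$ in the same way.

A \emph{relay} is a theory $R(x,p,q)$, with $x$ forced and possibly with a private atom, that has two properties. First, $R(x,\bot,\top)$ is consistent. Second, $R(x,\top,\bot)$ has exactly one model, this model has nonempty unfounded sets, and they all contain $x$. If Keep fails, its gadget with $x$ forced is a relay. If Out, In and Drop all fail, the union of their gadgets with $x$ forced is a relay with the private atom $r$. Indeed, on $(x,r)$, for $pq=01$ it accepts $10$ and rejects $u0$. For $pq=10$ it accepts $uu$, and rejects $10$ and $1u$. Failures of the corresponding $\downarrow$-conditions give a relay $R(x,p)$ without $q$.

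If Cap holds, then Up fails by T3. We then write $Q(x,q)$ for its gadget with $x$ forced. The set $\{x\}$ is unfounded for $Q$ when $q$ has the value $0$, and is not when $q$ has the value $1$. Below, $j$ ranges over $1,\ldots,m$, and each copy of a relay has its own private atom.

\smallskip\noindent
(1) Cap and Cup fail. Since T4 and T5 fail, there is a relay. We take $B(p,q)$ and all $R(x_j,p,q)$ and $R(y_j,q,p)$. The models of $B$ are $10$ and $01$.

\smallskip\noindent
(2) Cap holds and Cup fails. We take $B(p,q)$ and all $Q(x_j,p)$ and $Q(y_j,q)$. In every model, $p$ or $q$ is false.

\smallskip\noindent
(3) Cup holds, and Keep\dn\ fails or Out\dn, In\dn\ and Drop\dn\ all fail. If Cap fails, we take $B(p,q)$ and all $R(x_j,p)$ and $R(y_j,q)$. In every model, $p$ or $q$ is true. If Cap holds, then $B(p,\bot)$ accepts exactly $0$ and $1$. We take it together with all $R(x_j,p)$ and $Q(y_j,p)$.

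\smallskip
In (1)--(3), the stated restrictions on $p$ and $q$ imply that every model abandons a side. The values $pq=10$ and $pq=01$ (in the last construction, $p=1$ and $p=0$) give the two models required by S1, since for them no unfounded set contains $p$ or $q$.

\smallskip\noindent
(4) In the remaining case, which includes all exceptional sets, Cup and Keep\dn\ hold. Since T6 fails, so do Out\dn\ and In\dn. Hence, Drop\dn\ holds. Let $F(x,r,p)$ be the union of the gadgets of Out\dn\ and In\dn, with $x$ forced. It accepts $uu1$ and $100$, and rejects $1u1$ and $u00$. By Drop\dn, it accepts $101$. By Keep\dn, it rejects $u01$ and $u11$, as either would yield $u00$. Thus, $F(x,r,\top)$ is $H(x,r)$.

Let $\Gamma$ not be exceptional. Then Lift$_0$ or Join$_0$ fails, or else the theory $D$ of Lemma \ref{D} exists and, since T7 fails, Lift or Join fails. We describe the constructions with $D$. For Lift$_0$ and Join$_0$, one omits $D$ and all atoms $w$.

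\smallskip\noindent
(4a) Let $G$ be the gadget of Lift. We take $H(z,r)$, $H(z,s)$ and, for each $j$,
\[
G(r,z,w_j,x_j),\quad D(z,w_j,x_j),\quad G(s,z,w'_j,y_j),\quad D(z,w'_j,y_j).
\]
We force all atoms but $r$ and $s$. If $r$ and $s$ are true, then $z$, $r$, $s$ and all $w_j$ and $w'_j$ form an unfounded set without outputs. If $r$ is false, each $\{w_j,x_j\}$ is unfounded, and similarly for $s$. This proves S2.

Consider the model in which only $s$ is false, and its unfounded set $U$. The two copies of $H$ give $z,r\notin U$. Then $U$ cannot contain both $w_j$ and $x_j$, by $G$, nor just one of them, by $D$. Also by $D$, if $w'_j\in U$, then $y_j\in U$. So, this model supports the $x$-side. The other side is symmetric.

\smallskip\noindent
(4b) Let $G$ be the gadget of Join. For all $i,j\leq m$ we take
\[
H(x_i,r_i),\quad H(y_j,s_j),\quad G(r_i,x_i,s_j,y_j,w_{ij}),\quad D(x_i,w_{ij},y_j).
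\]
We force all atoms but the $r_i$ and $s_j$. Since $G$ rejects $01011$, in every model all $r_i$ are true or all $s_j$ are true. In the first case, each set $\{r_i,x_i,w_{i1},\ldots,w_{im}\}$ is unfounded. Here we use that $G$ accepts $uu11u$ and, by Keep\dn, also $uu01u$. The second case is symmetric, so S2 holds.

In the model in which exactly the $r_i$ are false, an unfounded set contains no $x_i$. If it contains $s_j$ or $w_{ij}$, then it contains $y_j$. So, this model supports the $x$-side, and S1 follows by symmetry. \eop

We can now state the main result of the paper.

\begin{theorem}\label{main}
Let $\Gamma$ be a finite set of formulas.

\smallskip\noindent
(A) If $\Gamma$ satisfies Pos, then $\EAS(\Gamma)$ is in $\mathrm{P}$ if $\Gamma$ is m-Schaefer, and is $\mathrm{NP}$-complete if it is not.

\smallskip\noindent
(B) Otherwise, if $\Gamma$ is tame, then:
\begin{enumerate}
\item for $\Gamma$ u-Schaefer, $\EAS(\Gamma)$ is in $\mathrm{P}$ if $\Gamma$ is m-Schaefer or satisfies Det, and is $\mathrm{NP}$-complete in all other cases;
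\item for $\Gamma$ not u-Schaefer, $\EAS(\Gamma)$ is $\mathrm{coNP}$-complete if $\Gamma$ is m-Schaefer, and is $\mathrm{coNP}$-hard and in $\Theta_2^P$ if it is not.
\end{enumerate}

\noindent
(C) Otherwise, if $\Gamma$ is not u-Schaefer, then $\EAS(\Gamma)$ is $\Sigma_2^P$-complete.

\smallskip\noindent
(D) Otherwise, $\EAS(\Gamma)$ is in $\mathrm{NP}$. It is $\mathrm{NP}$-complete if $\Gamma$ is not exceptional.
\end{theorem}
\pf Part (A) follows from Lemma \ref{up1} and Theorem \ref{sch}. The upper bounds in (B) follow from Lemmas \ref{up1}--\ref{up3} and from membership in NP for u-Schaefer sets. Lemma \ref{check} gives the coNP-hardness in (B2).

For the NP-hardness in (B1), let Det fail and let $\Gamma$ not be m-Schaefer. Given a $\Gamma$-theory $P$, we add $B(a,a')$ for each atom $a$, with $a'$ new. If $Y$ is a model of $P$, then $Y\cup\{a'\mid a\notin Y\}$ is an answer set of the result. If $P$ has no model, the result has none. So, Theorem \ref{sch} applies.

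Exceptional sets are u-Schaefer. Hence, (C) and (D) follow from Lemmas \ref{swhard} and \ref{sw}. \eop

\begin{corollary}
For every finite $\Gamma$, the problem $\EAS(\Gamma)$ is $\Sigma_2^P$-complete if $\Gamma$ is neither tame nor u-Schaefer, and it is in $\Theta_2^P$ otherwise.
\end{corollary}

Exceptional sets are absent from the usual ways of defining fragments. A formula is \emph{read-once} if no atom occurs in it twice. Allowing all instances of a read-once formula amounts to allowing its \emph{shape}, and an arity is the shape of a rule. Supported models are covered, too. They are the answer sets of the theory obtained by replacing each positive body atom $b$ with $\neg\neg b$.

\begin{proposition}\label{nonexc}
The set $\Gamma$ is not exceptional if any of the following holds:
\begin{enumerate}
\item $\Gamma$ contains $b\to a$, or a formula that violates Cup, such as $\neg(a\wedge b)$;
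\item every formula in $\Gamma$ is a conjunction of disjunctive rules;
\item every formula in $\Gamma$ is read-once.
\end{enumerate}
\end{proposition}
\pf (1) The formula $b\to a$ violates Lift$_0$, with $Y=\{a,b\}$, $U=\{b\}$ and $Z=U'=\{a\}$.

(2) If $Z\subseteq Y$ are models of a program $P$, then $Z$ is a model of $P^Y$, that is, $Y\sm Z\in\U(Y)$. The theory $H$ lacks this property, so Lemma \ref{sw} applies.

(3) After simplifying constants, we may assume that the formulas are built from atoms by $\wedge$, $\vee$, $\to$ and $\neg$. Each subformula then has an instance equivalent to $\top$ and one equivalent to $\bot$, and disjoint subformulas can be instantiated independently. By induction, a formula that can take the value $u$ has an instance equivalent to an atom.

We claim that each formula has an instance equivalent to $b\to a$, or else its value never decreases when an atom is changed from $u$ to $1$. Such a change never affects whether the value is $0$. So, it does not affect formulas that never take the value $u$, which include all negations. The inductive steps for $\wedge$ and $\vee$ are immediate. Consider $\alpha\to\beta$. If $\beta$ never takes the value $u$, neither does $\alpha\to\beta$. If $\alpha$ never takes it, the claim is inherited from $\beta$. If both can take it, we obtain $b\to a$ as an instance.

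Thus, either $\Gamma$ violates Lift$_0$, or all families $\U_\vph(Y)$ are closed under subsets. In the latter case Out holds, whereas exceptional sets violate Out\dn. \eop

The last alternative in (B2) contains problems of several familiar kinds. We use three formulas to show this.
\begin{itemize}
\item The models of $\vph_1(a,b,c)$ are the three singletons. They have no nonempty unfounded sets.
\item The models of $\vph_2(p,g,a,b,c)$ are $\emptyset$ and the set of all five atoms. The nonempty unfounded sets of the latter are $\{g,a\}$, $\{g,b\}$ and $\{g,c\}$.
\item The models of $\vph_3(a,b,c,a',b',c')$ are the sets that satisfy $a\vee b\vee c$ and give each primed atom the value opposite to its partner. Here $\U(Y)=\{Y\sm Z\mid Z\text{ is a model}\}$.
\end{itemize}

\begin{proposition}
The problem $\EAS(\Gamma)$ is $\Theta_2^P$-complete for $\Gamma=\{\vph_1,\vph_2\}$, is $\mathrm{DP}$-complete for $\Gamma=\{\vph_1,\vph_2(\top,g,a,b,c)\}$, and is equivalent to UNIQUE SAT for $\Gamma=\{\vph_3\}$.
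\end{proposition}
\pf The first two sets satisfy T5 and the third satisfies T2. None is m-Schaefer or u-Schaefer.

For the first set, consider nonadaptive queries $\psi_1,\ldots,\psi_k$ to positive 1-in-3 SAT, on disjoint variables. For each triple $(a,b,c)$ of $\psi_i$ we take $\vph_2(p_i,g_i,a,b,c)$. The model of this part in which $p_i$ is true has a nonempty unfounded set exactly when $\psi_i$ is satisfiable. By Theorem \ref{sch}, instances of $\vph_1$ on the $p_i$ and on new atoms can express two facts: each $\psi_i$ with $p_i$ false has a solution, and the answers given by the $p_i$ lead to acceptance. In an answer set all answers are correct. So, the theory is consistent exactly when the computation accepts.

For the second set, the unfounded sets of a model made of atoms occurring in the theory do not depend on the model. So, the problem is the conjunction of an NP and a coNP condition. The same constructions, on disjoint atoms, encode a satisfiability and an unsatisfiability test.

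For the third set, we assume that all atoms occur in the theory. An answer set is contained in every model, by Det, and distinct models are incomparable. So, a theory is consistent if and only if it accepts exactly one valuation, and this reduces to UNIQUE SAT. Conversely, we encode a 3CNF formula with one atom for each literal and one instance of $\vph_3$ for each clause. Models correspond to satisfying assignments, and nonempty unfounded sets to the other satisfying assignments. \eop

\section{The Case of Theories without Constants}\label{noconst}

Let $\EAS^\circ(\Gamma)$ be the restriction of $\EAS(\Gamma)$ to theories in which only atoms are substituted. Classes given by finite sets of arities in \cite{tru} are of this form. In this section we assume that all formulas in $\Gamma$ are satisfiable, as the others make a theory trivially inconsistent.

A \emph{$\top$-theory} over $\Gamma$ is one in which only atoms and $\top$ are substituted. We call $\Gamma$ \emph{monotone} if, for every $\top$-theory $J(f)$, the consistency of $J(\bot)$ implies that of $J(\top)$. This notion is related to super-coherence \cite{afw}. Every formula of a monotone set is true when all its atoms are. To see this, substitute $\top$ for the atoms of a model and $f$ for the others.

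\begin{lemma}\label{remove}
The problem $\EAS^\circ(\Gamma)$ is in $\mathrm{P}$, or it is equivalent to $\EAS(\Gamma)$, or $\Gamma$ is monotone and $\EAS^\circ(\Gamma)$ is equivalent to the EAS problem for $\top$-theories over $\Gamma$.
\end{lemma}
\pf If $\emptyset$ satisfies all formulas of $\Gamma$, it is always an answer set. If $Y\in\U_\vph(Y)$ for all $\vph$ and all models $Y$, then only $\emptyset$ can be an answer set. In both cases the problem is in P. Otherwise, we substitute $t$ for the atoms of a suitable model and $f$ for the others. We obtain two constant-free instances on $(f,t)$ that accept $01$, and reject $00$ and $0u$, respectively. Let $A(f,t)$ be their union.

Suppose that some formula is false when all its atoms are true. In the same way, we add to $A$ an instance that accepts $01$ and rejects $11$. If $10$ is a model of $A$, we also add $A(t,f)$. Now $A$ has no nonempty unfounded sets. Given a $\Gamma$-theory, we write it as $P(\bot,\top)$, with $P(f,t)$ constant-free. Then $A\cup P(f,t)$ is consistent if and only if $P(\bot,\top)$ is consistent, or $10$ is a model of $A$ and $P(\top,\bot)$ is consistent. If there is a constant-free $J(f,t)$ with $J(\bot,\top)$ consistent and $J(\top,\bot)$ inconsistent, we add a copy of it, which removes the second alternative. If there is none, the second alternative implies the first. Thus, $\EAS(\Gamma)$ reduces to $\EAS^\circ(\Gamma)$.

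Suppose now that all formulas are true when all their atoms are. Then the instance that rejects $00$, with $t$ in place of $f$, makes $t$ true in all models. We add it to $A$. If $f$ does not occur in $P(t)$, then $A\cup P(t)$ is consistent if and only if $P(\top)$ is. Indeed, we may choose $f$ false, which keeps $t$ out of unfounded sets. Conversely, an unfounded set of $P(\top)$ remains unfounded for the union. So, $\top$ can be eliminated. If $\Gamma$ is not monotone, let $J(f)$ be a witness. Then $P(f)\cup J(f)$, with no other shared atoms, is consistent if and only if $P(\bot)$ is, because an answer set containing $f$ would yield an answer set of $J(\top)$. So, $\bot$ can be eliminated, too. \eop

\begin{lemma}\label{mono}
If $\Gamma$ is monotone and no $\Gamma$-theory is equivalent to $H$, then the EAS problem for $\top$-theories over $\Gamma$ is in $\mathrm{P}$ or is $\mathrm{coNP}$-complete.
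\end{lemma}
\pf We may assume that some $\top$-theory is inconsistent. Let $J(x)$ be one with the fewest atoms, so that $J(\top)$ is consistent. For every theory $P$ that shares only $x$ with $J$, the union $P\cup J$ is consistent if and only if $P\cup\{\neg\neg x\}$ is. From right to left, we add an answer set of $J(\top)$. From left to right, the restriction of an answer set to $J$ has a nonempty unfounded set, which must contain $x$. So, $x$ is true, and every unfounded set of $P$ extends to one of $P\cup J$. Hence, $\Lambda=\Gamma\cup\{\neg\neg x\}$ is monotone and gives an equivalent problem. Since Pos fails for $\Gamma$, the formula $\neg\neg x$ is equivalent to a $\Gamma$-theory.

Let $V$ denote the set of all atoms of a $\top$-theory over $\Lambda$; it is a model. For every model $Z$ and every $U\in\U(V)$:
\begin{enumerate}
\item[(i)] if $U\subseteq Z$, then $U\in\U(Z)$;
\item[(ii)] if $U\cap Z=\emptyset$, then $V\sm U$ is a model.
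\end{enumerate}
A failure of (i) collapses to a $\top$-theory on $(x,p)$ that accepts $u1$ and $10$ and rejects $u0$; we add $\neg\neg x$ to it. A failure of (ii) collapses to one on $(r,p)$ that accepts $u1$ and $00$ and rejects $01$. Each is consistent for $p=\bot$ and inconsistent for $p=\top$, contrary to monotonicity.

Let $\vph\in\Lambda$ and $\emptyset\neq U\in\U_\vph(V)$. Substituting $\bot$ for the atoms in $U$ has the same effect on answer sets as substituting one new atom $r$ for all of them. Indeed, by (i), $\{r\}$ is unfounded whenever $r$ is true. So, if the formula with $\bot$ substituted is satisfiable, we can add it to $\Lambda$ without affecting monotonicity or complexity. We close $\Lambda$ under this step, which adds finitely many formulas.

The set $\Lambda$ satisfies In or Out restricted to $Y=V$. Otherwise, collapsing and adding $\neg\neg x$ give a $\top$-theory $F(x,r,p)$ that accepts $uu1$ and $100$, and rejects $1u1$ and $u00$. As $F(x,r,\bot)$ is consistent, so is $F(x,r,\top)$, and its answer set can only be $\{x\}$. By (i), $F$ rejects $u11$. Hence, $F(x,r,\top)$ is $H$, a contradiction.

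We call a nonempty $U\in\U(V)$ \emph{safe} if In holds, or if there is no nonempty $S\subsetneq U$ such that $V\sm S$ is a model. Minimal nonempty unfounded sets are safe, by Out. A safe set is disjoint from each answer set $Z$. Under In this is immediate. Under Out, the set $U\sm Z$ is nonempty by (i) and is unfounded. By (ii) and safety, it equals $U$.

Safety can be tested in polynomial time. Indeed, under Out, the sets $S\subseteq U$ with $V\sm S$ a model are unfounded. For two such sets, $S\cap S'=S\sm(V\sm S')$ is unfounded by Out, and $V\sm(S\cap S')$ is a model by (ii). So, for each formula these sets are closed under $\cap$, and Theorem \ref{sch} applies.

While $V$ is not an answer set, we substitute $\bot$ for the atoms of a safe set. This preserves the answer sets. The result is a $\top$-theory over $\Lambda$, unless an unsatisfiable formula appears, in which case we reject. Thus, the problem is in coNP. It is in P if the families $\U_\vph(V)$, $\vph\in\Lambda$, form a Schaefer collection. If they do not, the proofs of Lemmas \ref{D} and \ref{check} can be carried out with these families alone. They then use no $\bot$ and give coNP-hardness. \eop

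These two lemmas yield the following result.

\begin{theorem}
(A) If $\Gamma$ is not monotone, then $\EAS^\circ(\Gamma)$ is in $\mathrm{P}$ or is equivalent to $\EAS(\Gamma)$. This applies whenever some formula of $\Gamma$ is false when all its atoms are true.

\smallskip\noindent
(B) If no $\Gamma$-theory is equivalent to $H$, then $\EAS^\circ(\Gamma)$ is in $\mathrm{P}$, is $\mathrm{coNP}$-complete, or is equivalent to $\EAS(\Gamma)$. Such a set $\Gamma$ is not exceptional.
\end{theorem}

By the proof of Proposition \ref{nonexc}, part (B) covers disjunctive programs. It also covers every $\Gamma$ whose families of unfounded sets are closed under subsets, and so it covers the supported-model semantics.

\section{The Case of Exceptional Sets}\label{exc}

We now show that exceptional sets exist, and that the problem can be polynomial or NP-complete for them. We start with a tractable class that the arguments of Section \ref{const} do not capture.

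\begin{theorem}\label{aon}
If $\Gamma$ satisfies Cup, and $\U_\vph(Y)\subseteq\{\emptyset,Y\}$ for every $\vph\in\Gamma$ and every model $Y$ of $\vph$, then $\EAS(\Gamma)$ is in $\mathrm{P}$.
\end{theorem}
\pf Both assumptions are inherited by instances. We may assume that each formula of the input contains an atom and each atom occurs in a formula. Two atoms are adjacent if they occur in the same formula. An \emph{island} is a connected set $Z$ of atoms that satisfies every formula it meets and has a \emph{root}. A root is a pair $(\vph,T)$ with $T=Z\cap\At(\vph)\neq\emptyset$ and $T\notin\U_\vph(T)$. Two islands \emph{touch} if some formula meets both.

The unfounded sets of a model are the unions of those of its components that have no root. So, the answer sets are the unions of pairwise non-touching islands that together meet every formula violated by $\emptyset$.

By Cup, the islands with a given root have a greatest member, which we call \emph{principal}. To compute it, we find the greatest set that has the trace $T$ on $\vph$ and satisfies each formula it meets, and we take the component of $T$. There are polynomially many roots. Again by Cup:
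\begin{enumerate}
\item[($*$)] if $Z$ is the principal island of $(\vph,T)$, and an island $Z'$ touches $Z$ but does not meet $\vph$, then $Z'\subseteq Z$.
\end{enumerate}
Let $K$ be a component of an answer set $Y$, and let $Z\supseteq K$ be the principal island of one of its roots. By ($*$), every other component of $Y$ is contained in $Z$ or does not touch $Z$. So, $Y\cup Z$ is an answer set. Hence, the components of an inclusion-maximal answer set are principal.

Consider the graph of the relation of touching on the principal islands. In any induced subgraph, let $Z$ be a smallest island, principal for $(\vph,T)$. By ($*$), all neighbors of $Z$ meet $\vph$, so they form a clique. Therefore, the graph is chordal. We weight each island by the number of formulas that it meets and $\emptyset$ violates. The theory is consistent if and only if some independent set has weight equal to the total number of formulas violated by $\emptyset$. A maximum-weight independent set of a chordal graph can be found in polynomial time \cite{frank}. \eop

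Let $H'(x,r)$ accept exactly $11$, $10$, $uu$ and $u0$. Let $L(t,s,h)$ have the models $\{t\}$, $\{t,s\}$ and $\{t,s,h\}$, with $\U(Y)=\{\emptyset,Y\sm\{s\},Y\}$ for each of them.

\begin{proposition}
The sets $\{H,H'\}$ and $\{H,H',L\}$ are exceptional. The EAS problem is in $\mathrm{P}$ for the first and is $\mathrm{NP}$-complete for the second.
\end{proposition}
\pf The formula $H$ violates Pos, Det, Out\dn\ and In\dn, and $H'$ violates Up, Keep and Lift. So, neither set is tame. For each of the three formulas, the models form a chain, and so does each family $\U(Y)$. Any two nonempty unfounded sets intersect, which gives Lift$_0$ and Join$_0$. The conditions Keep\dn\ and Drop\dn\ hold by inspection. Thus, both sets are exceptional. Theorem \ref{aon} applies to the first.

For the second, we reduce from EXACT COVER, assuming that all sets are nonempty and each element is in some set. We use the elements as atoms, and introduce atoms $y_a,s_a,h_a$ for each set $a$. The theory consists of $H(y_a,s_a)$, $H'(y_a,h_a)$, the formulas $H'(t,h_a)$ for $t\in a$, and the formulas $L(t,s_a,h_b)$ for $a\neq b$ and $t\in a\cap b$.

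Given an exact cover $\mathcal C$, we make false the atoms $s_a$ with $a\in\mathcal C$ and the atoms $h_a$ with $a\notin\mathcal C$, and no others. This is a model. For $a\in\mathcal C$, the formulas $H$ and $H'$ keep $y_a$, $h_a$ and all $t\in a$ out of unfounded sets. For $a\notin\mathcal C$, a formula $L(t,s_a,h_b)$ with $b\in\mathcal C$ keeps out $s_a$, and then $H$ keeps out $y_a$. So, the model is an answer set.

Conversely, given an answer set, let $\mathcal C$ consist of the sets $a$ with $s_a$ false and $h_a$ true. By $L$, if $h_b$ is true, then $b$ overlaps no member of $\mathcal C$ other than itself. In particular, the members of $\mathcal C$ are disjoint. Let $U$ consist of all uncovered elements and of the atoms $y_b,s_b,h_b$, for all $b\notin\mathcal C$ with $h_b$ true. Such sets $b$ contain only uncovered elements. Each instance of $H$ and $H'$ accepts $U$. The trace of $U$ on $L(t,s_a,h_b)$ is empty if $t$ is covered. Otherwise, it contains $t$, and it contains $h_b$ if $h_b$ is true. So, $U$ is unfounded and must be empty. Thus, $\mathcal C$ is an exact cover. \eop

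\section{Discussion}

We have replaced arities of rules by arbitrary formulas of equilibrium logic. With constants allowed, we found the boundary of $\Sigma_2^P$-completeness for all finite sets of formulas, and the boundaries of the polynomial, NP-complete and coNP-hard cases for all sets that are not exceptional. The nonmonotonicity that was seen in \cite{tru} as an obstacle to Schaefer's method turns out to be manageable. The valuations accepted by a theory are still those accepted by each of its formulas, so closure conditions pass from formulas to theories and their failures yield gadgets.

Our classification falls short of a complete one in three places. First, we do not know whether every exceptional set gives a problem that is in P or NP-complete. Section \ref{exc} shows that an answer must involve further algorithms and further reductions. Second, in the last alternative of Theorem \ref{main}(B2) we determine the complexity only up to Turing reductions. The case equivalent to UNIQUE SAT indicates that the many-one degrees there are not all given by standard completeness results. Third, without constants we do not treat monotone sets that can express $H$, and we give no procedure for deciding monotonicity. We have also considered finite sets $\Gamma$ only, whereas the super-arities of \cite{tru} allow rules of unbounded length.

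\end{document}
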